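\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\begin{frontmatter}

\title{Full Replication in Redundancy Systems: Optimality and a Logarithmic Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ parallel servers with cancel-on-completion redundancy, non-observable job types, type-dependent server speeds and New-Worse-than-Used (NWU) speed variations. Raaijmakers and Borst showed that the stability region of full replication ($d=N$) contains that of no replication ($d=1$). They conjectured that for identical servers, selected uniformly at random, it contains the region of every other $d$ as well. We prove this conjecture, and extend it to all non-preemptive policies and to servers that are merely exchangeable. For arbitrary speeds the statement is false for every $1<d<N$, and we determine how badly it can fail. No non-preemptive policy exceeds the stability threshold of full replication by more than a factor $\ln N+3/2$, and a factor $\ln N-O(\ln\ln N)$ is attained. Static assignment of a fixed number of replicas attains a factor $e^{-1}\ln N-O(\ln\ln N)$. We also show that the threshold need not be monotone in $d$, even for identical servers.
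\end{abstract}

\begin{keyword}
Parallel-server system \sep redundancy \sep stability \sep NWU distributions
\end{keyword}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

Under redundancy scheduling with cancel-on-completion (c.o.c.), a job is sent to $d$ out of $N$ servers and leaves when the first of its replicas is done. Replication protects a job against a slow server, but it also ties up several servers at once. Which effect prevails is hard to tell, because queueing makes the replicas start at different times, and the capacity that a job consumes depends on these times.

\textit{Gardner et al.}~\cite{G1} show that for i.i.d.\ exponential replicas and uniform selection of FCFS servers the stability condition does not depend on $d$. For identical exponential replicas, \textit{Anton et al.}~\cite{A1} express the condition in terms of a saturated system. \textit{Stolyar}~\cite{St} gives a characterization, again implicit, for general exchangeable replica sizes. This covers the S\&X model~\cite{G2}, in which a processing time is the product of an intrinsic job size and a server slowdown.

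Other work asks which degree of replication is best. \textit{Koole and Righter}~\cite{KR} prove that full replication stochastically maximizes the number of completed jobs when all jobs have the same intrinsic size and the processing times are NWU. Their servers may be heterogeneous; see also \textit{Kim et al.}~\cite{KRW}. \textit{Joshi et al.}~\cite{JSW} bound the capacity consumed by i.i.d.\ replicas with different start times when the tail distribution is log-convex or log-concave, and \textit{Joshi and Kaushal}~\cite{JK} bound the throughput of adaptive replication. For processor sharing, \textit{Raaijmakers et al.}~\cite{RPS} find that the stability threshold increases in $d$ for NWU replicas and decreases for New-Better-than-Used (NBU) replicas. For general distributions it need not be monotone~\cite{PC}.

The closest work is that of \textit{Raaijmakers and Borst}~\cite{RB}, whose model we adopt. It has random intrinsic sizes and several job types, each with its own server speeds. For non-observable types, NWU speed variations and static assignment, they prove that $d=N$ is at least as good as $d=1$ \cite[Theorem~3]{RB}. They leave the range $1<d<N$ open and pose two conjectures. The first says that the load of each server is at least what it would be if all replicas started together. The second says that $d=N$ is best for identical servers that are selected uniformly at random. The survey~\cite{A2} records the comparison between $d=1$ and $d=N$, and \cite{RTh} studies threshold policies for two server pools. We are not aware of an earlier resolution of either conjecture.

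In this paper we compare full replication with all non-preemptive policies, static or dynamic. For NWU speed variations and non-observable types we obtain the following results.
\begin{itemize}
\item Full replication is optimal when the servers are exchangeable, and also when the probability that a given server finishes first is the same for all types (Theorem~\ref{thm:opt}). This proves \cite[Conjecture~2]{RB}, including its strict form.
\item For every $1<d<N$ there are systems in which static assignment of $d$ replicas beats full replication (Theorem~\ref{thm:counter}). Thus \cite[Theorem~3]{RB} extends to no other $d<N$ without a condition on the speeds, and \cite[Conjecture~1]{RB} is false.
\item Even for identical servers and uniform selection, $d=N-1$ can be worse than $d=N-2$ (Theorem~\ref{thm:nonmon}).
\item For arbitrary speeds, full replication loses at most a factor $\ln N+3/2$ (Theorem~\ref{thm:upper}). This is sharp up to an additive term $O(\ln\ln N)$ (Theorem~\ref{thm:lower}).
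\end{itemize}

The idea of adding up the weighted times that the servers spend on a job comes from~\cite{RB}, where the weights are the speeds. We weight a server by its \emph{probability of finishing first}. With these weights, simultaneous starts are optimal for all NWU distributions. The logarithm arises because different job types may call for different weights.

Section~\ref{sec:model} describes the model and gives two stability criteria. Section~\ref{sec:opt} deals with the optimality of full replication, and Section~\ref{sec:log} with arbitrary speeds. Section~\ref{sec:concl} lists the questions that remain.

\section{Model description and preliminary results}
\label{sec:model}

Jobs arrive at $N$ servers according to a Poisson process of rate $\lambda$, and the system starts empty. A job has type $J=j$ with probability $p_j$, $j=1,\dots,M$. Given $J=j$, it has an intrinsic size $X$ distributed as $X_j$ and, independently, speed variations $Y_1,\dots,Y_N$ that are i.i.d.\ copies of $S_j$. Its processing time on server $i$ is
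\[
B_i=XY_i/r_{iJ}.
\]
The speeds $r_{ij}$ are positive, and $X_j$ and $S_j$ are non-negative with finite positive means. The jobs are i.i.d.\ and independent of the arrival process.

\begin{definition}
A non-negative random variable $S$ is NWU if $\PP(S>s+t)\ge\PP(S>s)\PP(S>t)$ for all $s,t\ge0$. It is strictly NWU if in addition the inequality is strict for all $s,t>0$. It is NBU if the reverse inequality holds for all $s,t\ge 0$.
\end{definition}

A server handles one replica at a time, and a replica that has started runs until the job departs. A \emph{policy} is described by \emph{offer times}. The offer time $a_i\in[0,\infty]$ of a job is the time at which server $i$ would start it if none of its replicas ever finished. The job thus departs at time $\min_i(a_i+B_i)$. We distinguish two cases.
\begin{itemize}
\item \emph{Unknown job types:} the vector of offer times of a job is independent of its own data $(J,X,Y_1,\dots,Y_N)$.
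\item \emph{Known job types:} this vector is conditionally independent of $(Y_1,\dots,Y_N)$ given $(J,X)$.
\end{itemize}
The offer times may depend in any way on the other jobs. State-dependent dispatching, central queues, delayed replication and non-preemptive service orders other than FCFS are therefore all included. A policy uses at most $d$ replicas if each job has at most $d$ finite offer times.

Under a \emph{static policy} the servers use FCFS, and job $n$ is assigned on arrival to a non-empty set $A_n$ of servers. The sets $A_n$ are i.i.d.\ and independent of everything else. These are the policies considered in~\cite{RB} for unknown types. If $A_n$ is a uniformly chosen set of size $d$, we speak of the \emph{power-of-$d$} policy.

Let $Q(t)$ be the number of jobs present at time $t$. We call the system \emph{stable} if $\E[Q(t)]=o(t)$ and the expected fraction of $[0,t]$ during which it is empty stays bounded away from zero. Both requirements hold when the busy cycles are i.i.d.\ with finite mean, and we establish this stronger property whenever we claim stability. The \emph{stability region} of a policy is the set of $\lambda$ for which it is stable, and its supremum is the \emph{stability threshold}.

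\subsection{Preliminaries}

Full replication turns the system into an $M/G/1$ queue. Its stability region is $[0,1/\gamma_0)$, where
\[
\gamma_0=\E[X\theta_J],\qquad \theta_j=\E\Big[\min_i Y_i/r_{ij}\,\Big|\,J=j\Big].
\]
Let $\pi_{ij}$ be the probability that server $i$ attains this minimum for a type-$j$ job, with ties broken uniformly at random. Then $\sum_i\pi_{ij}=1$.

For a job that enters service, the \emph{delays} $b_i=a_i-\min_k a_k$ form a vector in the compact set $\cB=\{b\in[0,\infty]^N:\min_i b_i=0\}$. For fixed $b\in\cB$ we write
\[
C=\min_i(b_i+B_i),\qquad T_i=(C-b_i)^+ .
\]
Thus $T_i$ is the time that server $i$ spends on the job, and $T_i\le C\le\max_kB_k$. For a vector $w$ and a set $A$ we write $w(A)=\sum_{i\in A}w_i$.

The first proposition reduces upper bounds on the threshold to inequalities for a single job.

\begin{proposition}
\label{prop:nec}
Let $w$ be a probability vector on the servers.
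\begin{enumerate}
\item[(i)] If $\sum_iw_i\E[T_i]\ge c>0$ for all $b\in\cB$, then every stable policy with unknown job types has $\lambda c<1$.
\item[(ii)] If $\sum_iw_i\E[T_i\mid J=j,X=x]\ge c_jx$ for all $b\in\cB$, $j$ and $x$, where $c_j>0$, then the same holds with known job types and $c=\E[c_JX]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Sigma(t)$ be the sum of $\sum_iw_iT_i$ over the jobs that have entered service by time $t$. At most $N$ of them are unfinished at time $t$. So $\Sigma(t)$ is at most the time in $[0,t]$ during which the system is non-empty, plus $N$ times the largest processing time of the jobs that have arrived. Since the processing times are integrable, the last term has mean $o(t)$. Stability therefore implies $\limsup_{t\to\infty}\E[\Sigma(t)]/t<1$.

Whether a job has entered service by time $t$ is determined by its offer times. In case (i), conditioning on them gives $\E[\Sigma(t)]\ge c(\lambda t-\E[Q(t)])$. In case (ii) we condition on $(J,X)$ as well, and obtain for every $K>0$
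\[
\E[\Sigma(t)]\ge c\lambda t-K\,\E[Q(t)]-\lambda t\,\E\big[c_JX\,\one\{c_JX>K\}\big].
\]
In both cases $\liminf_{t\to\infty}\E[\Sigma(t)]/t\ge\lambda c$.
\end{proof}

For a static policy we also consider the \emph{saturated system}, in which all jobs are present at time $0$. Let $W_i(n)$ be the time at which server $i$ is done with the first $n$ jobs. Then $W_i(0)=0$, and job $n$ departs at time $C_n$, where
\begin{equation}
\label{eq:rec}
C_n=\min_{i\in A_n}\big(W_i(n-1)+B_{n,i}\big),\qquad
W_i(n)=\begin{cases}\max\{W_i(n-1),C_n\},&i\in A_n,\\ W_i(n-1),&i\notin A_n.\end{cases}
\end{equation}
This recursion is monotone in $W$ and $B$, and commutes with adding a constant to all $W_i$. Hence $V_n=\max_iW_i(n)$ is subadditive. By Kingman's theorem, $V_n/n$ converges almost surely and in mean to
\[
g=\inf_n\E[V_n]/n .
\]
The next proposition is an instance of the saturation rule of Baccelli and Foss~\cite{BF}. We include a proof for our notion of stability.

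\begin{proposition}
\label{prop:sat}
A static policy is stable if $\lambda g<1$ and unstable if $\lambda g>1$.
\end{proposition}

\begin{proof}
If $\lambda g<1$, fix $n$ with $\E[V_n]<n/\lambda$. Let $R_k$ be the largest workload just after the $k$-th arrival. Holding back the next $n$ jobs until they have all arrived and all earlier jobs have left can only delay departures. So $R_{k+n}\le(R_k-\sigma)^++V_n'$, where $\sigma$ is a sum of $n$ interarrival times and $V_n'$ is a copy of $V_n$, both independent of the past. The $n$-step drift of $R_k$ is thus bounded above, and is below a negative constant when $R_k$ exceeds some $v$. When $R_k\le v$, the system empties before the next arrival with probability at least $e^{-\lambda v}$. By Foster's criterion the busy cycles have finite mean.

If $\lambda g>1$, take $1/g<\lambda'<\lambda$. Departures are no earlier than in the saturated system. Hence, almost surely for all large $t$, one of the first $\lfloor\lambda't\rfloor$ jobs is present at time $t$. So are all later arrivals with the same set of servers, and their number grows linearly in $t$.
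\end{proof}

\section{Full replication is best for exchangeable or proportional speeds}
\label{sec:opt}

The main result of this section is Theorem~\ref{thm:opt}. It rests on the next lemma, which is also the basis of Section~\ref{sec:log}. For $w=\pi$ the lemma says that simultaneous starts minimize the expected weighted time spent on a job.

\begin{lemma}
\label{lem:start}
Let $B_1,\dots,B_N$ be independent NWU random variables with finite positive means. Let $\pi_i$ be the probability that $B_i$ is the smallest, with ties broken uniformly. For $b\in\cB$ put $\cL_s=\{i:b_i>s\}$. Then for every probability vector $w$,
\begin{equation}
\label{eq:start}
\sum_{i=1}^Nw_i\E[T_i]\ \ge\ \E\big[\min_iB_i\big]+\int_0^\infty\big(\pi(\cL_s)-w(\cL_s)\big)\,\PP(C>s)\,\mathrm{d}s .
\end{equation}
The inequality is strict if all $B_i$ are strictly NWU and $b\ne0$.
\end{lemma}

\begin{proof}
We interpolate between simultaneous starts and the given delays. Let $h(s)$ be the value of $\sum_iw_iT_i$ when every $b_i$ is replaced by $\min\{b_i,s\}$. The function $h$ is Lipschitz, $h(0)=\min_iB_i$, and $h(s)=\sum_iw_iT_i$ for $s\ge C$.

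Take $s>0$ different from all $b_i$. With $\min\emptyset=\infty$, define
\[
U=\min_{i\notin\cL_s}(b_i+B_i),\qquad Z=\min_{i\notin\cL_s}B_i,\qquad Z'=\min_{i\in\cL_s}B_i .
\]
These variables change only when $s$ passes one of the $b_i$. Moreover, $Z'$ is independent of $(U,Z)$, and $\{U>s\}=\{C>s\}$. We have
\[
h(s)=\sum_{i\notin\cL_s}w_i\big(\min\{U,s+Z'\}-b_i\big)^++w(\cL_s)\min\{(U-s)^+,Z'\},
\]
so the right derivative of $h$ equals
\[
(1-w(\cL_s))\one\{U>s+Z'\}-w(\cL_s)\one\{s<U\le s+Z'\}=\one\{U>s+Z'\}-w(\cL_s)\one\{C>s\}.
\]
Integrating and taking expectations gives
\begin{equation}
\label{eq:identity}
\sum_iw_i\E[T_i]=\E\big[\min_iB_i\big]+\int_0^\infty\big(\PP(U>s+Z')-w(\cL_s)\PP(C>s)\big)\,\mathrm{d}s .
\end{equation}

By the NWU property, for $v\ge0$,
\begin{equation}
\label{eq:nwu}
\PP(U>s+v)=\prod_{i\notin\cL_s}\PP(B_i>s-b_i+v)\ \ge\ \PP(C>s)\,\PP(Z>v).
\end{equation}
Left limits in $v$ give $\PP(U\ge s+v)\ge\PP(C>s)\PP(Z\ge v)$, which is also true for $v=0$. For all but countably many $s$ we have $\PP(U=s+Z')=0$, and hence
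\begin{equation}
\label{eq:win}
\PP(U>s+Z')\ \ge\ \PP(C>s)\,\PP(Z\ge Z')\ \ge\ \PP(C>s)\,\pi(\cL_s).
\end{equation}
Together with~\eqref{eq:identity} this proves~\eqref{eq:start}.

For strictness, take such an $s$ with $s<\max_ib_i$, so that $\cL_s\neq\emptyset$. An NWU variable with positive mean is unbounded, so $\PP(C>s)>0$. If $\PP(Z=Z')>0$, the second inequality in~\eqref{eq:win} is strict. Otherwise $\pi(\cL_s)=\PP(Z>Z')$, and we integrate~\eqref{eq:nwu} against the law of $Z'$. The result is strict, because \eqref{eq:nwu} is strict for $v>0$ and $\PP(Z'>0)>0$.
\end{proof}

\begin{remark}
For equal speeds and $w=\pi$, inequality~\eqref{eq:start} is the one stated in \cite[Lemma~2]{RB}. The argument there compares tail distributions pointwise. It needs $\PP(S>u)\PP(S>v)\ge\PP(S>\frac{u+v}2)^2$, which is log-convexity, as in~\cite{JSW}, and does not follow from the NWU property. For unequal speeds, that lemma uses weights proportional to the speeds, and then it can fail. With $\PP(S>t)=e^{-\sqrt t}$ and speeds $1$ and $4$ we have $\pi_2=2/3<4/5=w_2$. By~\eqref{eq:identity}, a small delay at server~$2$ lowers the weighted time.
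\end{remark}

We call the servers \emph{exchangeable} if for any two servers $i$ and $k$ there is a permutation $j\mapsto j'$ of the types with the following property. Type $j'$ has the speeds of type $j$ with $r_{ij}$ and $r_{kj}$ interchanged, and it has the same probability and the same distributions of size and speed variation as type $j$. Identical servers ($r_{1j}=\dots=r_{Nj}$ for all $j$) are exchangeable. So are the servers in the symmetric Fast-Slow scenario of~\cite{RB}, where type $j$ is fast on server $j$ only.

\begin{theorem}
\label{thm:opt}
Let the speed variations be NWU, and assume one of the following.
\begin{enumerate}
\item[(a)] The probabilities $\pi_{ij}$ do not depend on $j$. The job types may be known or unknown.
\item[(b)] The servers are exchangeable and the job types are unknown.
\end{enumerate}
Then the stability region of every policy is contained in the region $[0,1/\gamma_0)$ of full replication. If $S_j$ is strictly NWU for some $j$ with $p_j>0$, then there is $\gamma_1>\gamma_0$ such that the region of every policy with at most $N-1$ replicas is contained in $[0,1/\gamma_1)$.
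\end{theorem}

Condition (a) holds for identical servers. It also holds for proportional speeds $r_{ij}=u_iv_j$ when the $S_j$ have a common distribution. For one job type of constant size, the first assertion also follows from~\cite{KR}.

\begin{proof}
Given $J=j$ and $X=x>0$, the $B_i$ are independent and NWU, so Lemma~\ref{lem:start} applies with $\pi_i=\pi_{ij}$. For $x=0$ all terms in~\eqref{eq:start} vanish.

In case (a) take $w_i=\pi_{ij}$. The lemma gives $\sum_iw_i\E[T_i\mid J=j,X=x]\ge\theta_jx$, and Proposition~\ref{prop:nec}(ii) applies with $c=\gamma_0$.

In case (b) take $w_i=1/N$, and write $\PP_j$ for probabilities given $J=j$. Since
\[
\sum_{k\in\cL_s}\pi_{kj}-\frac{|\cL_s|}N=\frac1N\sum_{k\in\cL_s}\sum_{i\notin\cL_s}(\pi_{kj}-\pi_{ij}),
\]
the lemma gives
\[
\frac1N\sum_i\E[T_i]\ge\gamma_0+\frac1N\int_0^\infty\sum_{k\in\cL_s}\sum_{i\notin\cL_s}\ \sum_jp_j(\pi_{kj}-\pi_{ij})\,\PP_j(C>s)\,\mathrm{d}s .
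\]
Fix $s$, $k\in\cL_s$ and $i\notin\cL_s$, and let $j\mapsto j'$ be the corresponding permutation. Then $\pi_{kj'}=\pi_{ij}$ and $\pi_{ij'}=\pi_{kj}$, so the innermost sum equals
\[
\frac12\sum_jp_j\,(\pi_{kj}-\pi_{ij})\,\big(\PP_j(C>s)-\PP_{j'}(C>s)\big).
\]
Suppose that $r_{kj}\ge r_{ij}$. Passing from $j$ to $j'$ speeds up server $i$ and slows down server $k$, so $\pi_{kj}=\pi_{ij'}\ge\pi_{ij}$. The event $\{C>s\}$ does not involve server $k$, so $\PP_j(C>s)\ge\PP_{j'}(C>s)$. If $r_{kj}\le r_{ij}$, both inequalities are reversed. Every term is therefore non-negative, and Proposition~\ref{prop:nec}(i) applies with $c=\gamma_0$.

With at most $N-1$ replicas, the delays lie in the compact set $\cB'=\{b\in\cB:\max_ib_i=\infty\}$, and the proof of Proposition~\ref{prop:nec} needs its hypothesis only on $\cB'$. By dominated convergence, the expectations of the $T_i$ are continuous in $b$. In case (b), the strict form of the lemma then shows that the minimum $\gamma_1$ of $\frac1N\sum_i\E[T_i]$ over $\cB'$ exceeds $\gamma_0$. In case (a), let $c_j$ be the minimum over $\cB'$ of the expected weighted time for a type-$j$ job of size $1$. As $\cB'$ is invariant under scaling, the minimum for size $x$ is $c_jx$. We have $c_j\ge\theta_j$, strictly so if $S_j$ is strictly NWU, and we take $\gamma_1=\E[c_JX]$.
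\end{proof}

\subsection{A condition on the speeds is necessary}

Suppose that a server contributes more to small, frequent jobs than to large, rare ones. Leaving it out now and then costs nothing for the small jobs, and keeps it available for them while a large job is in service. The next theorem makes this precise.

\begin{theorem}
\label{thm:counter}
Let the job types be unknown and the speed variations exponential with mean $1$.
\begin{enumerate}
\item[(i)] If the matrix $(r_{ij})$ has rank at least two, then there are type probabilities and deterministic sizes for which a static policy has a strictly larger stability threshold than full replication.
\item[(ii)] For all $1<d<N$ there is a system with two job types in which a static policy with exactly $d$ replicas per job has a strictly larger stability threshold than full replication.
\end{enumerate}
Both statements also hold for a suitable strictly NWU distribution in place of the exponential one.
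\end{theorem}

\begin{proof}
(i) For exponential speed variations, $\pi_{ij}=r_{ij}/\sum_kr_{kj}$. After relabelling we may thus assume that $\beta=\pi_{N1}>\pi_{N2}=\beta'$. For large $\kappa$, let $p_2=p=\kappa^{-2}$, $p_1=1-p$, $X_1=\sum_kr_{k1}$ and $X_2=\kappa\sum_kr_{k2}$. A type-$1$ job then finishes at rate $\beta$ on server $N$ and at total rate $1-\beta$ on the other servers. For type $2$ these rates are $\beta'/\kappa$ and $(1-\beta')/\kappa$. Hence $\gamma_0=1-p+p\kappa$.

The policy always uses servers $1,\dots,N-1$, and omits server $N$ with probability $\alpha=(1-\beta)/2$. In the saturated system $W_i(n)=V_n$ for $i<N$. Put $G_n=V_n-W_N(n)$. By~\eqref{eq:rec}, $G_{n+1}=(G_n+\zeta)^+$, where $\zeta$ is independent of $G_n$ and equals $\min_{i<N}B_i$ if server $N$ is omitted and $-B_N$ otherwise. As $\kappa\to\infty$,
\[
\E[\zeta]=\frac{\alpha}{1-\beta}-\frac{1-\alpha}{\beta}+O(1/\kappa)\le-\frac12+O(1/\kappa),
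\]
and $\E[\zeta^2]\le K$ for a constant $K$ that does not depend on $\kappa$. For large $\kappa$ we get $\E[G_{n+1}^2]\le\E[G_n^2]-\frac12\E[G_n]+K$, and so
\begin{equation}
\label{eq:gap}
\frac1n\sum_{k<n}\E[G_k]\le2K,\qquad \E[G_n]\le\sqrt{Kn}.
\end{equation}

Consider $\Phi_n=(1-\beta)V_n+\beta W_N(n)=V_n-\beta G_n$. For a type-$1$ job, the increment of $\Phi_n$ is the completion rate of the job integrated up to its departure, which has mean $1$. A type-$2$ job that omits server $N$ gives a mean increment of $\kappa(1-\beta)/(1-\beta')$. A type-$2$ job that uses all servers raises $V_n$ by at most $\kappa$ on average, so it gives a mean increment of at most $\kappa+\beta G_n$. With~\eqref{eq:gap} we obtain
\[
g=\lim_{n\to\infty}\frac{\E[\Phi_n]}n\le\gamma_0-p\Big(\alpha\kappa\,\frac{\beta-\beta'}{1-\beta'}-2K\Big).
\]
This is less than $\gamma_0$ for large $\kappa$, and Proposition~\ref{prop:sat} applies.

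(ii) Take a two-server system from (i), in which the policy uses the sets $\{1\}$ and $\{1,2\}$. Add $N-2$ servers of speed $\delta$, and use them to fill up both sets to size $d$. This is possible because $d\le N-1$. By monotonicity, the extra replicas do not increase $W_1$ or $W_2$. Since server $1$ belongs to both sets, $V_n=W_1(n)$, so $g$ does not increase. As $\delta\downarrow0$, $\gamma_0$ tends to its two-server value, and hence $g<\gamma_0$ for small $\delta$.

Finally, the tail $\exp(-t-\delta\sqrt t)$ is strictly NWU and lies below $e^{-t}$. Using it does not increase $g$, and changes $\gamma_0$ arbitrarily little when $\delta$ is small.
\end{proof}

Theorems~\ref{thm:opt}(a) and~\ref{thm:counter}(i) together give a characterization. \emph{For a given speed matrix, full replication is optimal for all type probabilities, all size distributions and every common NWU speed variation if and only if the matrix has rank one.}

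\begin{remark}
Conjecture~1 of~\cite{RB} states that for $1<d<N$ the mean time that a server spends per assigned job is at least what it would be under simultaneous starts. In the system of Theorem~\ref{thm:counter}(ii), server $1$ receives every job, and under simultaneous starts it would spend at least $\gamma_0$ per job on average. At a stable arrival rate $\lambda>1/\gamma_0$ it spends less than $1/\lambda<\gamma_0$. The conjecture is therefore false in general.

It is true for exchangeable servers under the power-of-$d$ policy. The proof of Theorem~\ref{thm:opt}(b), applied to a set $A$ of $d$ servers, gives $\sum_{i\in A}\E[T_i]\ge d\,\E[\min_{i\in A}B_i]$, and by symmetry all servers carry the same load.
\end{remark}

\subsection{More replicas may be worse for NWU speed variations}

In view of Theorem~\ref{thm:opt} and the results for processor sharing~\cite{RPS}, one might expect the threshold to increase in $d$ for identical servers. Under FCFS this is not so. With $d=N-1$ a single server lags behind the others and starts jobs on its own. With $d=N-2$ two servers lag behind, and they tend to start jobs together.

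\begin{theorem}
\label{thm:nonmon}
Consider the power-of-$d$ policy with $N\ge8$ servers of unit speed. There is a workload with two types and NWU speed variations for which the stability threshold for $d=N-1$ is strictly smaller than for $d=N-2$. There is also one with NBU speed variations for which it is strictly larger.
\end{theorem}

\begin{proof}
Type $1$ has probability $1-p$, size $1$ and exponential speed variations with mean $1$. Type $2$ has probability $p$, size $\eta$ and a speed variation $S_2$ with finite variance, chosen below. Error terms refer to $\eta\downarrow0$ with everything else fixed. We work in the saturated system with $d\in\{N-2,N-1\}$ and write $g_d$ for $g$.

By induction in~\eqref{eq:rec}, at least $d$ servers have $W_i(n)=V_n$. By the memoryless property, a type-$1$ job raises $\sum_iW_i$ by $1$ on average. If it raises $V$, it does so by $1/d$ on average. A type-$2$ job raises either quantity by $O(\eta)$ on average.

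\emph{Step 1: $Ng_d$ is the long-run mean total time spent on a job.} Let $\Gamma=V-\min_iW_i$ and $D=NV-\sum_iW_i$, so that $\Gamma\le D\le2\Gamma$. A type-$1$ job can raise $V$ only if it omits the lowest server or its replica there lasts longer than $\Gamma$. The drift of $D$ is therefore at most
\[
(1-p)\Big(\frac Nd\Big(\frac2N+e^{-\Gamma}\Big)-1\Big)+O(\eta),
\]
which is negative for large $D$ and small $\eta$. The increments of $D$ have bounded conditional second moments, so $\E[D^2]=O(n)$ after $n$ jobs. Hence $Ng_d=\lim_n\frac1n\E[\sum_iW_i(n)]$, and in particular $g_d\ge(1-p)/N$.

Call job $n$ \emph{isolated} if the two smallest values of $W_i(n-1)$, $i\in A_n$, differ by more than $\sqrt\eta$, and \emph{tied} if they are equal. These events are independent of the type and processing times of job $n$.

\emph{Step 2: isolated jobs for $d=N-1$.} After job $n$, the lowest server lags behind all others by at least $|C_n-V_{n-1}|$. If job $n$ has type $1$, then given the past, $C_n$ has a density bounded by $N$. The lag then exceeds $\sqrt\eta$ with probability $1-o(1)$. The next job uses the lowest server with probability $1-1/N$. So it is isolated with probability at least $(1-p)(1-1/N)-o(1)$.

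\emph{Step 3: tied jobs for $d=N-2$.} Since $g_d\ge(1-p)/N$, the probability that a type-$1$ job raises $V$ is in the long-run average at least $d/N-O(\eta)=1-2/N-O(\eta)$. A job uses two given servers with probability
\[
q=\frac{(N-2)(N-3)}{N(N-1)} .
\]
If a job uses the two lowest servers and raises $V$, then the two servers that it omits stay at the old value of $V$ and become the two lowest. The next job is then tied if it uses both. So the long-run average probability of being tied is at least $(1-p)\,q\,(q-2/N)-o(1)$.

\emph{Step 4: the choice of $S_2$.} Let $0<\delta<1$. In the NWU case take $\PP(S_2>t)=\delta e^{-\delta t}$ for $t\ge0$. Write the mean total time spent on a type-$2$ job, given its delays, as $\eta\varphi$. The first replica is non-zero with probability $\delta$, and in that case the mean total time is at most $\eta/\delta$ by the memoryless property. So $\varphi\le1$. For an isolated job $\varphi\ge\E[\min\{S_2,\eta^{-1/2}\}]=1-o(1)$. For a tied job $\varphi\le N\,\E[\min\{Y_1,Y_2\}]\le N\delta$.

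In the NBU case let $S_2$ be the minimum of a unit exponential variable and $\ell=\ln(1/\delta)$. The mean total time is $\eta\big(1-\exp(-\sum_i(\ell-b_i/\eta)^+)\big)$, which we write as $\eta(1-\delta\varphi)$. Again $0\le\varphi\le1$. For small $\eta$ we have $\varphi=1$ for an isolated job, and $\varphi\le\delta$ for a tied job.

In both cases, the long-run average $\bar\varphi_d$ of $\E[\varphi]$ satisfies
\[
\bar\varphi_{N-1}\ge(1-p)\Big(1-\frac1N\Big)-o(1),\qquad
\bar\varphi_{N-2}\le1-(1-p)\,q\Big(q-\frac2N\Big)+N\delta+o(1).
\]
For $N\ge8$ we have $q(q-2/N)\ge\frac{15}{98}>\frac1N$. Choosing first $p$ and $\delta$ and then $\eta$ small gives $\bar\varphi_{N-1}>\bar\varphi_{N-2}$. By Step~1, $Ng_d$ equals $1-p+p\eta\bar\varphi_d$ in the NWU case and $1-p+p\eta(1-\delta\bar\varphi_d)$ in the NBU case. The theorem follows from Proposition~\ref{prop:sat}.
\end{proof}

\section{Full replication is within a logarithmic factor for arbitrary speeds}
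\label{sec:log}

We now drop all conditions on the speeds. Theorem~\ref{thm:upper} bounds the gain over full replication, uniformly in the number of types, the speeds and the distributions. Theorem~\ref{thm:lower} shows that the bound is asymptotically sharp.

\begin{theorem}
\label{thm:upper}
For unknown job types and NWU speed variations, every stable policy satisfies
\[
\lambda\gamma_0<\ln N+\tfrac32 .
\]
\end{theorem}

\begin{proof}
We average the weights $\pi_{ij}$ over the types and mix in a small uniform component. Let
\[
H=\ln N+\tfrac12,\qquad \bar\pi_i=\frac{\E[X\theta_J\pi_{iJ}]}{\gamma_0},\qquad w_i=\frac{H\bar\pi_i+1/N}{H+1}.
\]
Then $w$ is a probability vector. By Proposition~\ref{prop:nec}(i), it suffices to show that $(H+1)\sum_iw_i\E[T_i]\ge\gamma_0$ for each fixed $b\in\cB$.

Put $U_j(t)=\sum_i\pi_{ij}(t-b_i)^+$. The ratio $U_j(t)/t$ is non-decreasing in $t$ and at most $1$. Lemma~\ref{lem:start} with weights $\pi_{ij}$ gives $\E[U_J(C)\mid J,X]\ge X\theta_J$. Define
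\[
\xi=\frac{U_J(C)}{C}\cdot\frac{X\theta_J}{\E[U_J(C)\mid J,X]},
\]
with $\xi=0$ if $C=0$. Then
\[
0\le\xi\le1,\qquad \E[C\xi\mid J,X]=X\theta_J,\qquad U_J(t)\ge t\xi\quad\text{for }t\ge C .
\]
For every fixed $t\ge0$ it follows that
\[
\sum_i\bar\pi_i(t-b_i)^+=\frac{\E[C\xi\,U_J(t)]}{\gamma_0}\ge t\,y(t),\qquad\text{where }
y(t)=\frac{\E[C\xi^2\,\one\{C\le t\}]}{\gamma_0}.
\]
We substitute $t=C$ and use $\sum_iT_i\ge C$. With $z(t)=1/N+Hy(t)$ this gives
\begin{equation}
\label{eq:Cz}
(H+1)\sum_iw_i\E[T_i]\ge\E[C\,z(C)].
\end{equation}

Let $\psi(z)=1/z$ for $0<z\le1$ and $\psi(z)=(2-z)^+$ for $z\ge1$. For $0\le\xi\le1$ and $z>0$ we have
\[
2\xi\le z+\xi^2\psi(z).
\]
For $z\le1$ this is the inequality of arithmetic and geometric means. For $1\le z\le2$ the difference equals $(1-\xi)(z(1+\xi)-2\xi)\ge0$, and for $z\ge2$ it is clear. Taking $z=z(C)$, multiplying by $C$ and taking expectations, we find
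\[
2\gamma_0\le\E[C\,z(C)]+\E\big[C\xi^2\psi(z(C))\big]
=\E[C\,z(C)]+\frac{\gamma_0}H\int_{(0,\infty)}\psi(z(t))\,\mathrm{d}z(t).
\]
The function $z(t)$ is non-decreasing and right-continuous with $z(0)=1/N$, and $\psi$ is non-increasing. So the last integral is at most $\int_{1/N}^\infty\psi(z)\,\mathrm{d}z=\ln N+\frac12=H$. Hence $\E[C\,z(C)]\ge\gamma_0$, and~\eqref{eq:Cz} completes the proof.
\end{proof}

\subsection{Partial replication may gain a logarithmic factor}

The construction has pools of servers of geometrically decreasing size. Pool $k$ is fast for type $k$ only, and the smaller pools serve the longer jobs. Full replication keeps only one pool usefully occupied at a time. If each job takes just a few servers from every pool, then the short jobs can pass the long ones.

Besides a static policy we use the \emph{pooled policy}, which assigns each job to a server with the least workload in every pool. Equivalently, each pool has a shared FCFS queue and each job joins all these queues, so no knowledge of types or sizes is needed. When the servers within a pool are identical, we may attach the processing times to the pools instead of the servers. The recursion~\eqref{eq:rec} is then monotone in the vectors $W$ sorted within each pool. The definition of $g$ and the proof of stability for $\lambda g<1$ therefore apply without change.

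\begin{theorem}
\label{thm:lower}
For all large $N$ there are systems with $N$ servers, unknown job types and exponential speed variations in which the stability threshold of full replication is exceeded by a factor of at least
\begin{enumerate}
\item[(i)] $\ln N-O(\ln\ln N)$ under the pooled policy;
\item[(ii)] $e^{-1}\ln N-O(\ln\ln N)$ under a static policy with a fixed number $d=O((\ln N)^7)$ of replicas.
\end{enumerate}
\end{theorem}

\begin{proof}
We treat both parts together. The idea is to give each job in a long batch a deadline, and to show that with high probability all deadlines are met in the saturated system.

\emph{Step 1: the system.} Let
\[
L=\ln N,\qquad\epsilon=1/L,\qquad h=\lceil L^5\rceil,\qquad M=\lfloor L(L-12\ln L)\rfloor,\qquad\tau_k=L^{5k}.
\]
In part (i) put $m=f=1$. In part (ii) put $m=h$ and $f=\lfloor(1-\epsilon)h/e\rfloor$. For $k=1,\dots,M$ define
\[
z_k=he^{\epsilon(M-k)},\qquad n_k=\lceil(1+\epsilon)^2z_k\rceil,\qquad\nu_k=(1-e^{-\epsilon})z_k,
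\]
so that $\sum_{l\ge k}\nu_l\le z_k$. Pool $k$ consists of $m$ groups of $n_k$ servers. Together the pools have $O(h^2e^{\epsilon M}/\epsilon)=O(N/L)$ servers, and our policies do not use the remaining ones. In part (ii), a job is assigned to one server of every group of every pool, chosen uniformly and independently. Thus $d=mM$.

Let $\lambda_0=\sum_k\nu_k/\tau_k$, which is at most $N$. Type $k$ has probability $p_k=\nu_k/(\lambda_0\tau_k)$, size $f\tau_k$ and speed variations with mean $1$. Its speed is $1$ in pool $k$ and $\delta$ elsewhere. As $\delta\downarrow0$,
\begin{equation}
\label{eq:gamma}
\lambda_0\gamma_0\to\lambda_0\sum_kp_k\frac{f\tau_k}{mn_k}=\frac fm\sum_k\frac{\nu_k}{n_k}=\frac fm\,M\epsilon\,(1-O(\epsilon))=\frac fm\big(L-O(\ln L)\big).
\end{equation}
We will show that $g\le(1+2\epsilon)/\lambda_0$ for large $N$, whatever the value of $\delta$. Since the policy is stable for $\lambda<1/g$, the theorem then follows from~\eqref{eq:gamma}.

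\emph{Step 2: deadlines.} Consider the first $n=\lceil\lambda_0\tau_{M+1}\rceil$ jobs in the saturated system. For job $u$, of type $J_u$, we define recursively a duration $E_u$ and a deadline
\[
D_u=u/\lambda_0+\epsilon\tau_{J_u}+E_u .
\]
Call a job $v<u$ \emph{pending} for $u$ if $J_v\ge J_u$ and $D_v>u/\lambda_0$. Call a server in pool $J_u$ \emph{clear} for $u$ if no pending job is assigned to it. Among the $m$ servers of job $u$ in pool $J_u$, select $f$ by a fixed rule that takes clear servers first. Let $E_u$ be the smallest processing time of job $u$ on the selected servers.

The selection does not involve the speed variations of job $u$. So given the types and the earlier jobs, $E_u$ is exponential with mean $\tau_{J_u}$, and the pairs $(J_u,E_u)$ are i.i.d. In part (ii) this remains true given all the assigned sets. The pairs, and with them the collections of pending jobs, are then independent of these sets.

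\emph{Step 3: a likely event.} Call job $u$, of type $k$, \emph{good} if
\begin{enumerate}
\item[(G1)] $E_u\le L^3\tau_k$;
\item[(G2)] fewer than $n_k$ jobs are pending for $u$;
\item[(G3)] in part (ii), all $f$ selected servers are clear for $u$.
\end{enumerate}
Condition (G1) fails with probability $e^{-L^3}$. Given $J_u=k$, the number of pending jobs is a sum of independent indicators with mean at most
\[
\sum_{l\ge k}p_l\lambda_0(\epsilon\tau_l+\tau_l)=(1+\epsilon)\sum_{l\ge k}\nu_l\le(1+\epsilon)z_k .
\]
By the Chernoff bound, (G2) fails with probability at most $e^{-\epsilon^2h/3}$. In part (ii), condition on the pairs $(J_v,E_v)$ and suppose that (G2) holds. In each group of pool $k$, the server of job $u$ is clear with probability at least $(1-1/n_k)^{n_k-1}\ge1/e$, independently over the $h$ groups. So (G3) then fails with probability at most $e^{-\epsilon^2h/(2e)}$. Since $\epsilon^2h\ge L^3$, all $n$ jobs are good except with probability at most
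\[
\rho=3n\,e^{-L^3/6}.
\]

\emph{Step 4: the deadlines are met.} Suppose that all $n$ jobs are good. We show by induction that $C_u\le D_u$. Let job $u$ have type $k$, and let $v<u$ not be pending for $u$. Then either $D_v\le u/\lambda_0$, or $v$ has a type $l<k$, in which case $\epsilon\tau_l+E_v\le L^4\tau_l\le\epsilon\tau_k$. In both cases $C_v\le D_v\le u/\lambda_0+\epsilon\tau_k$. Every clear server $i$ therefore satisfies
\begin{equation}
\label{eq:clear}
W_i(u-1)\le u/\lambda_0+\epsilon\tau_k .
\end{equation}
In part (ii) the selected servers are clear by (G3). In part (i), pool $k$ has a clear server by (G2), so its server with the least workload also satisfies~\eqref{eq:clear}. Hence $C_u\le u/\lambda_0+\epsilon\tau_k+E_u=D_u$. It follows that
\[
V_n\le\max_{u\le n}D_u\le n/\lambda_0+\epsilon\tau_{M+1}\le(1+\epsilon)\,n/\lambda_0 .
\]

Whether or not the jobs are good, $V_n\le\sum_{u\le n}E_u$, so $\E[V_n^2]\le2n^2\tau_M^2$. The Cauchy--Schwarz inequality gives
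\[
g\le\frac{\E[V_n]}n\le\frac1{\lambda_0}\Big(1+\epsilon+\lambda_0\tau_M\sqrt{2\rho}\Big).
\]
Both $n$ and $\lambda_0\tau_M$ are at most $\exp(O(L^2\ln L))$. The last term in the brackets is thus smaller than $\epsilon$ for large $N$, as required.
\end{proof}

As in the proof of Theorem~\ref{thm:counter}, the exponential distribution may be replaced by a strictly NWU distribution close to it.

\section{Conclusion and suggestions for further research}
\label{sec:concl}

For NWU speed variations and unknown job types, full replication has the largest stability region among all non-preemptive policies when the servers are exchangeable. The same is true when the speed matrix has rank one and the types share their speed variation. For arbitrary speeds, the worst-case ratio between the best threshold and that of full replication lies between $\ln N-O(\ln\ln N)$ and $\ln N+3/2$.

Two questions remain open. First, for static policies we have shown that the worst-case ratio has order $\ln N$, but we have only located the constant between $1/e$ and $1$. Second, \cite{RB} suggests that for known job types and NBU speed variations the stability region, optimized over the assignment probabilities, decreases in $d$. Theorem~\ref{thm:nonmon} rules out such monotonicity for uniform selection, but it does not decide the optimized version.

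\begin{thebibliography}{99}

\bibitem{A1} E.~Anton, U.~Ayesta, M.~Jonckheere and I.M.~Verloop. On the stability of redundancy models. \emph{Operations Research} 69, 2021. arXiv:1903.04414.

\bibitem{A2} E.~Anton, U.~Ayesta, M.~Jonckheere and I.M.~Verloop. A survey of stability results for redundancy systems. arXiv:2103.10942, 2021.

\bibitem{BF} F.~Baccelli and S.~Foss. On the saturation rule for the stability of queues. \emph{Journal of Applied Probability} 32, 1995.

\bibitem{G2} K.~Gardner, M.~Harchol-Balter, A.~Scheller-Wolf and B.~Van Houdt. A better model for job redundancy: Decoupling server slowdown and job size. \emph{IEEE/ACM Transactions on Networking} 25, 2017.

\bibitem{G1} K.~Gardner, M.~Harchol-Balter, A.~Scheller-Wolf, M.~Velednitsky and S.~Zbarsky. Redundancy-$d$: The power of $d$ choices for redundancy. \emph{Operations Research} 65, 2017.

\bibitem{JK} G.~Joshi and D.~Kaushal. Synergy via redundancy: Adaptive replication strategies and fundamental limits. arXiv:2012.13608, 2020.

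\bibitem{JSW} G.~Joshi, E.~Soljanin and G.~Wornell. Efficient redundancy techniques for latency reduction in cloud systems. \emph{ACM Transactions on Modeling and Performance Evaluation of Computing Systems} 2, 2017.

\bibitem{KRW} Y.~Kim, R.~Righter and R.~Wolff. Job replication on multiserver systems. \emph{Advances in Applied Probability} 41, 2009.

\bibitem{KR} G.~Koole and R.~Righter. Resource allocation in grid computing. \emph{Journal of Scheduling} 11, 2008.

\bibitem{PC} F.~Poloczek and F.~Ciucu. Contrasting effects of replication in parallel systems: From overload to underload and back. arXiv:1602.07978, 2016.

\bibitem{RB} Y.~Raaijmakers and S.~Borst. Achievable stability in redundancy systems. arXiv:2008.03478, 2020. Statement numbers refer to the arXiv version.

\bibitem{RPS} Y.~Raaijmakers, S.~Borst and O.~Boxma. Stability of redundancy systems with processor sharing. arXiv:1912.00681, 2019.

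\bibitem{RTh} Y.~Raaijmakers, S.~Borst and O.~Boxma. Threshold-based rerouting and replication for resolving job-server affinity relations. arXiv:2005.13353, 2020.

\bibitem{St} A.L.~Stolyar. Parallel server systems with cancel-on-completion redundancy. arXiv:2105.14143, 2021.

\end{thebibliography}

\end{document}
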